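\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Hz}{\widehat{\mathrm{H}}^{0}}

\numberwithin{equation}{section}

\title[Leopoldt-type theorems via trace ideals]{Leopoldt-type theorems for $A_4$, $S_4$ and \\ $A_5$-extensions of $\Q$ via trace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ferri's criteria for the ring of integers of an $A_4$, $S_4$ or $A_5$-extension of $\Q$ to be free over its associated order. It uses neither computer calculations nor tables of local fields. The obstructions to freeness come from the second action of the Galois group that a free generator would provide.
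\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Galois number field with group $G$ over $\Q$. By the normal basis theorem, $K$ and $\Q[G]$ are isomorphic $\Q[G]$-modules. The integral version of this statement would say that $\OO_K$ is free over its associated order
\[
\fA_{K/\Q}=\{x\in\Q[G] : x\OO_K\subseteq\OO_K\}.
\]
The model result is due to Leopoldt.

\begin{theorem}\cite{Leopoldt}
If $G$ is abelian, then $\OO_K$ is a free $\fA_{K/\Q}$-module.
\end{theorem}

Berg\'e \cite{Berge72} reached the same conclusion for dihedral groups of order twice a prime, and Martinet \cite{Martinet} did so for wildly ramified quaternion fields of degree $8$. In general, freeness can already fail after completion at a wildly ramified prime \cite{Berge79}.

Ferri settled the question for $A_4$, $S_4$ and $A_5$. In the statements of his three main theorems, $V$ denotes the normal subgroup of order $4$ of $A_4$ and $S_4$. A prime is tamely ramified if its first ramification group is trivial (so unramified primes are included), wildly ramified otherwise, and weakly ramified if its second ramification group is trivial.

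\begin{theorem}\cite[Theorem 1.6]{Ferri}\label{thm:A4}
Suppose that $G=A_4$, and let $D$ be a decomposition group at $2$. The $\fA_{K/\Q}$-module $\OO_K$ is free precisely when $2$ is tamely ramified or $D=G$.
\end{theorem}

\begin{theorem}\cite[Theorem 1.7]{Ferri}\label{thm:S4}
Suppose that $G=S_4$, and let $D$ and $I$ be the decomposition and inertia groups of a prime above $2$. The $\fA_{K/\Q}$-module $\OO_K$ is free precisely in the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $2$ is tamely ramified;
\item $D=A_4$;
\item $2$ is wildly and weakly ramified, and $D=G$;
\item $2$ is wildly and weakly ramified, $|D|=8$ and $I=V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\cite[Theorem 1.8]{Ferri}\label{thm:A5}
Suppose that $G=A_5$. The $\fA_{K/\Q}$-module $\OO_K$ is free precisely when $2$ is tamely ramified and each $p\in\{3,5\}$ is either tamely ramified, or weakly ramified with ramification index $2p$.
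\end{theorem}

The only earlier proof known to us is that of \cite{Ferri}. It lists the possible completions of $K$, partly from a database of $p$-adic fields, and describes their Galois module structure using theorems of Berg\'e, Johnston and Lettl. It then computes the induced lattices and their associated orders. Freeness is finally decided by Hattori's theorem on clean orders for $A_4$, and by running the algorithms of \cite{BJ,HJ} in \textsc{Magma} for $S_4$ and $A_5$.

Here we prove all three theorems by hand. We keep the reduction to local freeness used in \cite{Ferri}. After that we need only textbook facts on ramification groups and projective modules, and we never have to determine an associated order in a case where freeness fails.

The idea is as follows. A free generator identifies $\Z_p\otimes\OO_K$ with a ring containing $G$. Multiplication on the right then gives a second action of $G$, which must preserve all trace ideals. For $A_5$, the cokernel of the trace of a Sylow subgroup is too small to carry a non-trivial action, and this forces the stated conditions at $2$, $3$ and $5$ simultaneously. The groups $A_4$ and $S_4$ are treated together: we show that if $2$ is wildly ramified, then freeness is equivalent to
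\[
G_1=V\quad\text{and}\quad G_2=1,
\]
where $G_1$ and $G_2$ are the first and second ramification groups at $2$. The necessity of the first condition comes from trace ideals, and that of the second from the pigeonhole principle. For sufficiency we adapt Johnston's treatment of weakly ramified local extensions \cite{Johnston}, adding the observation that a projective direct summand can be rescaled.

\subsection*{Notation and conventions}
For a subgroup $H$ of $G$ we put $\Tr_H=\sum_{h\in H}h$ and $e_H=|H|^{-1}\Tr_H$, and for a left $G$-module $X$ we put $\Hz(H,X)=X^H/\Tr_HX$. Given a rational prime $p$, we write
\[
M=\OO_{K,p}=\Z_p\otimes_{\Z}\OO_K=\prod_{\fP'\mid p}\OO_{K_{\fP'}},
\qquad
\Lambda=\Z_p\otimes_{\Z}\fA_{K/\Q}.
\]
Thus $\Lambda=\{x\in\Q_p[G]:xM\subseteq M\}$. We fix a prime $\fP$ of $K$ above $p$, with decomposition group $D$, inertia group $I=G_0$ and ramification groups $G_t$ in the lower numbering. Differents are denoted by $\fD$.

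\section{Lattices, orders and reduction to local freeness}

\subsection{Lattices over $p$-adic group rings}
Isomorphic $\Z_p[G]$-lattices are stable under the same elements of $\Q_p[G]$. Hence $M$ is free over $\Lambda$ if and only if it is isomorphic, as a $\Z_p[G]$-module, to some order in $\Q_p[G]$ containing $\Z_p[G]$.

Let $Q$ be a Sylow $p$-subgroup of $G$. A $\Z_p[G]$-lattice is projective if and only if it is free over $\Z_p[Q]$. A sublattice is called pure if the quotient is torsion-free. Passing to $\Z_p$-duals shows that a pure projective sublattice is a direct summand. The next lemma is also standard (compare \cite[\S5]{Johnston}).

\begin{lemma}\label{lem:projective}
Let $X$ and $P$ be $\Z_p[G]$-lattices with $\Q_pX\cong\Q_pP$. If $P$ is projective and $\Hz(Q,X)=0$, then $X\cong P$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $P$ over $\Z_p[Q]$. Then $X$ has $\Z_p$-rank $r|Q|$ and $X^Q$ is pure of rank $r$. Choose $r$ elements of $X$ whose traces form a basis of $X^Q$. The resulting map $\F_p[Q]^r\to X/pX$ is injective on $Q$-invariants. It is therefore injective, as $Q$ is a $p$-group, and so bijective. Thus $X$ is free over $\Z_p[Q]$ and projective over $\Z_p[G]$. By Swan's theorem \cite[\S16.1]{SerreLR}, projective $\Z_p[G]$-lattices with the same character are isomorphic.
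\end{proof}

\subsection{Reduction to local freeness}
This step is the same as in \cite[\S2]{Ferri}.

\begin{prop}\label{prop:global}
Let $G$ be $A_4$, $S_4$ or $A_5$. Then $\OO_K$ is free over $\fA_{K/\Q}$ if and only if $M$ is free over $\Lambda$ for every $p$.
\end{prop}

\begin{proof}
For these groups the locally free class group of $\Z[G]$ is trivial \cite{RU}, and it surjects onto that of $\fA_{K/\Q}$ \cite[(49.25)]{CR}. So locally free $\fA_{K/\Q}$-lattices are stably free. As $\Q[G]$ is a product of matrix rings over fields, it satisfies the Eichler condition, and stably free lattices are free by Jacobinski's cancellation theorem \cite[(51.24)]{CR}. The other implication is clear.
\end{proof}

\section{Review of results on ramification groups}

For $1\neq\sigma\in G$ let $i(\sigma)=\min_{m\in\OO_K}v_{\fP}(\sigma m-m)$. Thus $\sigma\in G_t$ if and only if $i(\sigma)\geq t+1$, for $t\geq0$. If $\sigma\in I$, the minimum is attained at any uniformiser. By a \emph{jump} we mean an integer $t\geq1$ with $G_t\neq G_{t+1}$. We use the following facts from \cite[III, Proposition 7, and IV, Propositions 4, 7, 9 and 11]{SerreLF}.

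\begin{enumerate}[label=(R\arabic*)]
\item Let $H\leq G$ and let $\fp$ be the prime of $K^H$ below $\fP$. The exponent of $\fP$ in $\fD_{K/K^H}$ is $d_H=\sum_{1\neq\sigma\in H}i(\sigma)$. The trace between the completions maps $\fP^n$ onto $\fp^{\lfloor(n+d_H)/e\rfloor}$, where $e=|H\cap I|$.
\item The group $I/G_1$ embeds in the multiplicative group of $\OO_K/\fP$, and $G_t/G_{t+1}$ embeds in its additive group for $t\geq1$. In particular, if $p=2$ and $D=I$, then $I=G_1$ and $[G_t:G_{t+1}]\leq2$ for all $t$.
\item All jumps are congruent modulo $p$.
\item If $t\geq 1$ and $s\in I$ satisfies $s^t\in G_1$, then $s$ centralises $G_t/G_{t+1}$.
\end{enumerate}

We also need a well-known bound.

\begin{lemma}\label{lem:bound}
If $p=2$, then every jump $t$ satisfies $t\leq2[I:G_t]$.
\end{lemma}

\begin{proof}
Choose a subgroup $N$ of index $2$ in $G_t$ containing $G_{t+1}$, and let $\sigma\in G_t\setminus N$. Let $w$ be the normalised valuation of $K_{\fP}^N$ and $\pi$ a uniformiser. Since $i$ takes the value $t+1$ on all of $\sigma N$, we have $w(\sigma\pi-\pi)=t+1$ by \cite[IV, Proposition 3]{SerreLF}. Now $\sigma\pi-\pi=(\sigma\pi+\pi)-2\pi$, where $w(\sigma\pi+\pi)$ is even or infinite and $w(2\pi)=2[I:G_t]+1$ is odd. Hence $t+1\leq w(2\pi)$.
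\end{proof}

\section{Weak ramification and applications to local freeness}\label{sec:weak}

In this section and the next, $G$ is arbitrary. Let $\fr$ be the Jacobson radical of the ring $M$. Let $M_0\subseteq M$ be the product of the valuation rings of the maximal unramified subfields of the $K_{\fP'}$. Then $M_0$ is pure in $M$, and
\begin{equation}\label{eq:M0}
M=\fr+M_0,\qquad \fr\cap M_0=pM_0,\qquad M_0\cong\Z_p[G/I]\cong\Z_p[G]\Tr_I,
\end{equation}
where the description of $M_0$ comes from lifting a normal basis of $\OO_K/\fP$.

The first part of the following lemma is known as Noether's theorem. The second is due to Ullom \cite{Ullom} and K\"ock \cite[Theorem 1.1]{Kock}.

\begin{lemma}\label{lem:tame}
If $G_1=1$, then $M\cong\Z_p[G]$. If $G_2=1$, then $\fr\cong\Z_p[G]$.
\end{lemma}

\begin{proof}
Suppose that $G_2=1$, and apply (R1) to a Sylow $p$-subgroup $H$ of $D$. Here $e=|G_1|$ and $d_H=2(e-1)$. So the local trace maps $\fP$ onto $\fp$, and it is surjective on valuation rings if $G_1=1$. Apply Lemma~\ref{lem:projective} to the group $D$ with $P=\Z_p[D]$, and induce to $G$.
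\end{proof}

For $N=I$, the next result is \cite[Corollary 7.3(i)]{Ferri} over $\Q$, which rests on \cite[Theorem 1.2]{Johnston}. Allowing the summand $Y$ lets us treat $A_5$ as well.

\begin{prop}\label{prop:weak}
Let $p$ be wildly and weakly ramified, and let $N$ be a normal subgroup of $G$ containing $I$. Suppose that $M_0=M_0^N\oplus Y$ with $Y$ projective over $\Z_p[G]$. Then $M$ is free over $\Lambda$. In particular, this conclusion holds if $I$ is normal in $G$.
\end{prop}

\begin{proof}
Since $N$ contains every conjugate of $I$, we have $M^N=M_0^N$ and hence $\fr^N=pM^N$. The projective lattice $pY$ is pure in $pM_0$, which is pure in $\fr$. So $\fr=pY\oplus Z$ for some $\Z_p[G]$-lattice $Z$, and $\fr^N\subseteq Z$ because $Y^N=0$. By \eqref{eq:M0} and Lemma~\ref{lem:tame},
\begin{align*}
M=Y\oplus(Z+M^N)&\cong pY\oplus(Z+M^N)\\
&=\fr+p^{-1}\fr^N\cong\Z_p[G]+p^{-1}\Tr_N\Z_p[G].
\end{align*}
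The last lattice is a ring, since $\Tr_N$ is central, $\Tr_N^2=|N|\Tr_N$ and $p$ divides $|N|$. If $I$ is normal, take $N=I$ and $Y=0$.
\end{proof}

\section{The right action attached to a free generator}\label{sec:right}

Throughout this section we assume that $M$ is free over $\Lambda$, say $M=\Lambda\alpha$. The rule $(\lambda\alpha)*g=\lambda g\alpha$ makes $M$ a right $\Z_p[G]$-module. This \emph{right action} commutes with the Galois action. It therefore preserves $M^H$ and $\Tr_HM$ for every $H\leq G$, and passes to $\Hz(H,M)$. We also let $G$ act by right multiplication on the finite group
\[
T=\Lambda/\Z_p[G].
\]

\begin{lemma}\label{lem:trivial}
Let $Q$ be a Sylow $p$-subgroup of $G$, and let $U\leq G$ have order prime to $p$. If the right action of $U$ on $\Hz(Q,M)$ is trivial, then so is its action on $T$.
\end{lemma}

\begin{proof}
Let $f=1-e_U\in\Z_p[G]$. Then $\Hz(Q,\Lambda f)\cong\Hz(Q,M)*f=0$, so $\Lambda f\cong\Z_p[G]f$ by Lemma~\ref{lem:projective}. Hence $\Z_p[G]f$ is stable under left multiplication by $\Lambda$. This gives $Tf=0$, as required.
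\end{proof}

\begin{lemma}\label{lem:cyclic}
Suppose that every element of $G$ acts on $T$ as $\pm1$. Let $H\leq G$ satisfy $H\cap G_1\neq1$, and let $B$ be its normaliser in $G$. Then $\Hz(H,M)$ is cyclic and $B\subseteq IH$.
\end{lemma}

\begin{proof}
By hypothesis, an element of $T\subseteq\Q_p[G]/\Z_p[G]$ is determined by its coefficient at the identity. So $T$ embeds in $\Q_p/\Z_p$ and is cyclic. As $\Lambda^H\cap\Z_p[G]=\Tr_H\Z_p[G]\subseteq\Tr_H\Lambda$, the group $\Hz(H,M)\cong\Lambda^H/\Tr_H\Lambda$ is a subquotient of $T$, and is cyclic too.

The ring $M^H/\Tr_HM$ is thus additively generated by $1$, so the Galois action of $B$ on it is trivial. Moreover $\Tr_HM\subseteq\fP M$, because $H\cap G_1$ is a non-trivial $p$-group acting trivially modulo $\fP$. Hence the prime of $K^H$ below $\fP$ has inertia group $B/H$ over $K^B$. This inertia group is the image of $I\cap B$.
\end{proof}

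\section{Leopoldt-type theorems for the three groups}

\subsection{Galois module structure of $A_4$ and $S_4$-extensions}
Let $G$ be $A_4$ or $S_4$. Put $F=K^V$ and $\Gamma=G/V$. Fix a subgroup $C$ of order $3$ in $G$, and identify it with its image in $\Gamma$, which is normal.

We first dispose of the prime $3$. As in \cite[\S4]{Ferri}, we reduce to $F$. The result for $F$ is contained in \cite{Leopoldt,Berge72}, but a direct proof is short.

\begin{prop}\label{prop:three}
If $p=3$, then $M$ is free over $\Lambda$.
\end{prop}

\begin{proof}
We have $M=\OO_{F,3}\oplus(1-e_V)M$. The second summand is the direct sum of the eigenspaces for the three non-trivial characters of $V$, which $C$ permutes cyclically. By Lemma~\ref{lem:projective} it is isomorphic to $(1-e_V)\Z_3[G]$. It remains to show that $\OO_{F,3}$ is isomorphic to an order in $\Q_3[\Gamma]$ containing $\Z_3[\Gamma]$.

If $3$ is weakly ramified in $F$, this follows from Lemma~\ref{lem:tame} or Proposition~\ref{prop:weak}, since subgroups of $\Gamma$ containing $C$ are normal. Otherwise $d_C\geq6$ in (R1) for $F$, so $\Tr_C\OO_{F,3}\subseteq3\OO_{F,3}$. Then $\OO_{F,3}\cong\Z_3[\Gamma/C]\oplus X$, where $X=(1-e_C)\OO_{F,3}$ is free of rank $[\Gamma:C]$ over $R=(1-e_C)\Z_3[C]\cong\Z_3[\zeta_3]$. If $\Gamma=C$ we are done.

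If $\Gamma\cong S_3$, choose an involution in $\Gamma$. Lifting eigenvectors from $X/(1-\zeta_3)X$, we obtain an $R$-basis $x_1,x_2$ of $X$ consisting of eigenvectors for this involution. If the eigenvalues differ, then $x_1+x_2$ generates $X$ over $\Z_3[\Gamma]$, so $X\cong(1-e_C)\Z_3[\Gamma]$. If they agree, then $X\cong(Rx_1)^{\oplus2}\cong\mathrm{End}_{\Z_3}(Rx_1)$, which is an order in $(1-e_C)\Q_3[\Gamma]\cong \mathrm{Mat}_2(\Q_3)$ containing the image of $\Gamma$.
\end{proof}

For the rest of this subsection, $p=2$.

\begin{prop}\label{prop:G1}
If $2$ is wildly ramified and $M$ is free over $\Lambda$, then $G_1=V$.
\end{prop}

\begin{proof}
The only non-trivial $2$-subgroup of $S_4$ normalised by an element of order $3$ is $V$. So we may assume that $D$ is a $2$-group, and then $I=G_1$. We must exclude the cases $I\cap V=1$, $|I\cap V|=2$ and $|I|=8$.

If $I\cap V=1$, then $G=S_4$ and $I$ is generated by a transposition $\tau$. The lattice $M_0\cong\Z_2[G](1+\tau)$ is pure in $M$, hence stable under $\Lambda$. Thus $\Lambda(1+\tau)\subseteq\Z_2[G]$. So $\tau$, and with it every transposition, acts on $T$ as $-1$. Lemma~\ref{lem:cyclic} with $H=I$ now says that $I$ is its own normaliser, which is false.

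For the other two cases, consider the three ideals
\[
\fa_\sigma=M^V\cap(1+\sigma)M\qquad(1\neq\sigma\in V)
\]
of $M^V=\OO_{F,2}$. We claim that they are equal. Each is stable under the right action. Since $e_V\Tr_C$ is central in $\Q_2[G]$, the left and right actions of $\Tr_C$ agree on $M^V$. Hence $\Tr_C\fa_\sigma\subseteq\fa_\sigma$. Now $C$ permutes the primes of $F$ above $2$ freely, because $D$ is a $2$-group. So if $m\in\fa_\sigma$ is supported at one of these primes and $c\in C$, then $cm$ is a component of $\Tr_Cm$ and lies in $\fa_\sigma$. Therefore $\fa_\sigma=c\fa_\sigma=\fa_{c\sigma c^{-1}}$, which proves the claim.

Let $\fp$ be the prime of $F$ below $\fP$. By (R1), the ideal $(1+\sigma)M$ of $M^{\langle\sigma\rangle}$ has exponent $\lfloor i(\sigma)/2\rfloor$ at the prime below $\fP$. Being $V$-stable, it has this exponent at every prime above $\fp$. Thus $\fp$ divides $\fa_\sigma$ if and only if $\sigma\in G_1$. By the claim, $|I\cap V|\neq2$.

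Finally, suppose that $|I|=8$. Then $\fp$ is totally ramified in $K/F$, so
\[
\fp^2\mid\fa_\sigma\iff\lfloor i(\sigma)/2\rfloor\geq3\iff\sigma\in G_5.
\]
As $D=I$, there are three jumps $t_1<t_2<t_3$ by (R2). We have $t_2\leq4$ by Lemma~\ref{lem:bound} and $t_3\geq5$ by (R3). Hence $G_5$ is a normal subgroup of order $2$ in the dihedral group $I$, so it is the centre of $I$. It contains exactly one of the three involutions of $V$, contradicting the claim.
\end{proof}

Now suppose that $G_1=V$, so that $I=V$ or $I=A_4$. Let $H$ be the stabiliser in $G$ of one of the four letters, and put $E=K^H$. Since $G=VH$, the prime $2$ is totally ramified in the quartic field $E$. Choose $\varpi\in\OO_E$ that is a uniformiser above $2$. Then $M^H=\Z_2[\varpi]$, and $G$ acts doubly transitively on the four conjugates $\sigma\varpi$, $\sigma\in V$. Let $v$ be the valuation at $\fP$ with $v(2)=1$.

\begin{lemma}\label{lem:quartic}
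Suppose that $G_1=V$ and $G_2\neq1$. Then
\[
v(\fD_{E/\Q})=2,\qquad v(\fD_{K/\Q})\leq\tfrac{13}{6},\qquad v(\sigma\varpi-\varpi)\geq\tfrac12\quad(\sigma\in V).
\]
If moreover $I=V$, then $|G_2|=2$.
\end{lemma}

\begin{proof}
The discriminant of $\varpi$ has $2$-adic valuation
\begin{equation}\label{eq:d}
d=4v(\fD_{E/\Q})=4\sum_{1\neq\sigma\in V}v(\sigma\varpi-\varpi).
\end{equation}
Its square root is fixed by $I\subseteq A_4$, so $d$ is even.

If $I=V$, then $\varpi$ is a uniformiser at $\fP$, so $v(\sigma\varpi-\varpi)=i(\sigma)/4$ and $d=\sum i(\sigma)$. By (R3) all three $i(\sigma)$ are even, that is, the jumps are odd. Lemma~\ref{lem:bound} shows that the first jump is $1$, so that $|G_2|=2$, and then that the second is $3$. The $i(\sigma)$ are therefore $2,2,4$, which gives $d=8$. Here $v(\fD_{K/E})=0$.

If $I=A_4$, the involutions of $V$ are conjugate in $I$, so there is a single jump $t>1$. By (R1), the exponents of $\fP$ in $\fD_{K/\Q}$ and $\fD_{K/E}$ are $8+3(t+1)$ and $2$. Their difference is $3d$, so $d=t+3$ and $t$ is odd. Lemma~\ref{lem:bound} gives $t\leq6$, and (R4) excludes $t=3$ because $C$ does not centralise $V$. Thus $t=5$ and $d=8$. The three terms of the sum in \eqref{eq:d} are equal, as $H\cap I$ permutes the differences transitively, so each is $\frac23$. Here $v(\fD_{K/E})=\frac16$.
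\end{proof}

\begin{prop}\label{prop:G2}
If $G_1=V$ and $M$ is free over $\Lambda$, then $G_2=1$.
\end{prop}

\begin{proof}
Let $M=\Lambda\alpha$ and suppose that $G_2\neq1$. By Lemma~\ref{lem:quartic} the different of $\Z_2[\varpi]$ is generated by $4$. Hence $\Tr_GM\subseteq4\Z_2$, and for $y\in M^H$ we have
\begin{equation}\label{eq:dual}
y\in2M\iff\Tr_{E/\Q}(\varpi^jy)\in8\Z_2\quad\text{for }j=0,1,2,3.
\end{equation}
The four numbers $\Tr_G(\alpha\cdot\sigma\varpi)$, $\sigma\in V$, lie in $4\Z_2$. So two of them, say those for $\sigma\neq\tau$, are congruent modulo $8$. Put
\[
x=\Tr_H\cdot(\sigma-\tau)\in\Z_2[G],\qquad\delta_j=(\sigma\varpi)^j-(\tau\varpi)^j.
\]
Since $\sigma^2=\tau^2=1$, we have
\begin{equation}\label{eq:adjoint}
\Tr_{E/\Q}(\varpi^j\cdot xm)=\Tr_G(m\delta_j)\qquad(m\in M).
\end{equation}
At every prime above $2$, the conjugates of $\varpi$ have valuation $\frac14$ and $\delta_1$ has valuation at least $\frac12$, by Lemma~\ref{lem:quartic}. It follows that $2M$ contains
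\[
\delta_0=0,\qquad\delta_2=\delta_1(\delta_1+2\tau\varpi),\qquad
\delta_3=\delta_1\bigl((\sigma\varpi)^2+\sigma\varpi\cdot\tau\varpi+(\tau\varpi)^2\bigr).
\]
So for $m=\alpha$ the right side of \eqref{eq:adjoint} lies in $8\Z_2$ when $j=0,2,3$. It does so when $j=1$ by the choice of $\sigma$ and $\tau$. Thus $x\alpha\in2M$ by \eqref{eq:dual}.

As $\alpha$ is a free generator, we get $x\in2\Lambda$, that is, $xM\subseteq2M$. Now \eqref{eq:dual} and \eqref{eq:adjoint} give $\Tr_G(M\delta_1)\subseteq8\Z_2$, so $\delta_1\in8\fD_{K/\Q}^{-1}M$. By double transitivity every difference of two conjugates of $\varpi$ lies in this ideal, and so has valuation at least $3-\frac{13}{6}=\frac56$. This contradicts \eqref{eq:d}, in which three such valuations add up to $2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A4} and \ref{thm:S4}]
By Proposition~\ref{prop:global}, Lemma~\ref{lem:tame} and Proposition~\ref{prop:three}, only $p=2$ has to be considered. Lemma~\ref{lem:tame} and Propositions \ref{prop:weak}, \ref{prop:G1} and \ref{prop:G2} show that $M$ is free if and only if either $2$ is tamely ramified or
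\begin{equation}\label{eq:criterion}
G_1=V\quad\text{and}\quad G_2=1.
\end{equation}
It remains to express \eqref{eq:criterion} in terms of $D$.

If \eqref{eq:criterion} holds, then $D\neq V$ by (R2). So $D$ is $A_4$, or $S_4$, or of order $8$, and in the last case $I=G_1=V$. These are the cases listed in the two theorems.

Conversely, case (iv) of Theorem~\ref{thm:S4} clearly implies \eqref{eq:criterion}. So does case (iii), since $V$ is the only non-trivial normal $2$-subgroup of $S_4$. Finally let $D=A_4$, in either theorem. Then $I\supseteq V$ because $D/I$ is cyclic, and $I\neq D$ by (R2). Hence $I=G_1=V$. As $A_4$ has no normal subgroup of order $2$, Lemma~\ref{lem:quartic} gives $G_2=1$.
\end{proof}

\subsection{Galois module structure of $A_5$-extensions}
Let $G=A_5$ and $p\in\{2,3,5\}$. Recall that distinct Sylow $p$-subgroups of $G$ intersect trivially. The normaliser of one of them is isomorphic to $A_4$ if $p=2$, and has order $2p$ otherwise.

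\begin{proof}[Proof of Theorem \ref{thm:A5}]
By Proposition~\ref{prop:global} and Lemma~\ref{lem:tame}, it suffices to show that for a wildly ramified prime $p$, the module $M$ is free over $\Lambda$ if and only if $p$ is odd, $|I|=2p$ and $G_2=1$.

Let $Q$ be the unique Sylow $p$-subgroup containing $G_1$, and let $B$ be its normaliser. As $D$ normalises $G_1$, we have $D\subseteq B$. Moreover,
\begin{equation}\label{eq:TI}
Q\cap gBg^{-1}=Q\cap gQg^{-1}=1\qquad(g\notin B).
\end{equation}

Suppose that $p$ is odd, $|I|=2p$ and $G_2=1$. Then $I=B$ has index prime to $p$, so $\Z_p[G/I]=\Z_p[G/I]^G\oplus Y$, where $Y$ is the kernel of the augmentation. The quotient $\Z_p[G/I]/\Z_p[G/I]^G\cong Y$ has as a basis the cosets other than $B$, which $Q$ permutes freely by \eqref{eq:TI}. So $Y$ is projective, and $M$ is free by Proposition~\ref{prop:weak} with $N=G$.

Conversely, suppose that $M$ is free, and put $X=\Hz(Q,M)$. Write $M=M'\times M''$, where $M'$ is the product of the factors at the primes in the $B$-orbit of $\fP$. By \eqref{eq:TI}, $Q$ permutes the factors of $M''$ freely, so $X=\Hz(Q,M')$. Since $\Q_pM'\cong\Q_p[B]$, the group $X$ can be generated by $[B:Q]$ elements. The right action of $G$ on $X/pX$ therefore takes values in a subgroup of
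\[
\mathrm{GL}_3(\F_2),\qquad\mathrm{GL}_2(\F_3)\qquad\text{or}\qquad\mathrm{GL}_2(\F_5).
\]
None of these contains the simple group $A_5$. Indeed, the first two have order prime to $5$, and a copy of $A_5$ in the third would lie in $\mathrm{SL}_2(\F_5)$, which has only one involution. So $G$ acts trivially on $X/pX$. It then acts on $X$ through a $p$-group, and so trivially.

By Lemma~\ref{lem:trivial}, every subgroup of order prime to $p$ acts trivially on $T$, and these subgroups generate $G$. Lemma~\ref{lem:cyclic} with $H=Q$ now shows that $X$ is cyclic and $B=IQ$.

If $p=2$, then $6$ divides $|I|$, so $I=D=B\cong A_4$, contrary to (R2). Hence $p$ is odd, $G_1=Q$, and $I=B$ has order $2p$. The cyclic group $X$ is killed by $|Q|=p$, so $|X|\leq p$. If $G_2\neq1$, then $d_Q\geq3(p-1)\geq2p$, and (R1) gives $|X|\geq p^2$. Therefore $G_2=1$.
\end{proof}

\end{document}
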